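\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact Band Touchings, Chern Numbers and Phase Diagrams\\
of Color-orbit Coupled ${\rm SU}(N)$ Fermions in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically fermions with $N$ internal states (colors) in a square optical lattice with
artificial magnetic, color-orbit and color-flip fields. The phase diagrams of this system have so
far been computed numerically, for two and three colors. For three colors at flux ratio $1/3$ and
arbitrary field strength, we reduce all band touchings to three explicit algebraic families, and we
sharpen the gap-labelling theorem from a congruence modulo 3 to one modulo 6. The previously
reported transitions between insulators all follow from a quartic equation. For any $N$ and any
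flux ratio $p/q$ with odd $q$, we obtain the Chern numbers at strong color-flip field. They take
their Hofstadter values, except near special color-orbit couplings, where the phase diagram is cut
by needle-shaped insulating phases with $q/2<|C|\le q-1$. We derive the number, positions and
widths of the needles under a non-degeneracy condition, which we verify for $N=2,4,6$. In these
cases, and for three colors at flux $1/3$, the strong-field phase diagram is determined for all
color-orbit couplings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Closed-shell Fermi atoms such as $^{173}$Yb provide several nuclear spin states, or colors, that
can be held in the same optical lattice~\cite{taie}. Laser assisted tunneling produces a large flux
per plaquette~\cite{aidelsburger13,miyake}, Raman beams couple internal states to
momentum~\cite{lin}, and Chern numbers can be measured~\cite{aidelsburger15}. Together, these tools
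suggest a many-color version of the Harper-Hofstadter problem, with a flux ratio $\alpha=p/q$, a
color-orbit coupling $k_T$ and a color-flip field $h_x$ as separate controls.

Yau and S\'a de Melo studied this problem for two~\cite{yau19} and three~\cite{yau20} internal
states. In Ref.~\cite{yau20} they computed phase diagrams at $\alpha=1/3$ along eight cuts of the
$(k_T,h_x)$ plane. They found direct transitions between insulators, and they labelled the gaps by
a Diophantine equation that fixes the Chern number modulo $q$. Color-resolved invariants were
computed in Ref.~\cite{yau21}, and the related bichromatic chain was examined by Alluf and S\'a de
Melo~\cite{alluf}. In these works the Chern numbers and phase boundaries come from numerical
diagonalization.

For a single color with nearest-neighbor hopping, the ambiguity modulo $q$ is removed by the window
$|C|\le q/2$ of Thouless, Kohmoto, Nightingale and den Nijs (TKNN)~\cite{tknn}. This window fails
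with diagonal hopping~\cite{hatsugai}, and on triangular~\cite{avron} and honeycomb~\cite{agazzi}
lattices. Gap closings caused by interfering tunneling paths were described by Djakov and Mityagin
for a two-term Hill potential~\cite{djakov}, and recently by Cavicchioli for one color with diagonal
hopping at irrational flux~\cite{cavicchioli}. None of these results covers coupled colors.

Here we obtain two analytic results. The first concerns the system of Ref.~\cite{yau20} at all
field strengths, and gives explicit equations for every place where a Chern number can change. The
second concerns any number of colors and any odd $q$ at strong color-flip field. It gives the Chern
numbers themselves, and it predicts a family of insulators outside the TKNN window. Its starting
point is the two-level reduction of TKNN, together with a sum over paths of the kind used in
Refs.~\cite{djakov,cavicchioli}. The new step is to control that reduction where its leading term
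vanishes, and to prove that a second, much smaller term then takes over.

The paper proceeds as follows. Section~\ref{sec:ham} defines the Hamiltonian.
Section~\ref{sec:spectrum} locates the band touchings for three colors, and
Sec.~\ref{sec:chern} derives the strong-field Chern numbers. Section~\ref{sec:diagrams} applies both
results to phase diagrams and gap labelling. Section~\ref{sec:summary} summarizes the findings and
their limits.

\section{$N$-Color Hamiltonian}
\label{sec:ham}

We measure energies in units of the hopping $t$, and write $h=h_x/t$, $\theta=k_Ta$, $k=k_xa$,
$\kappa=k_ya$ and $z=e^{ik}$, where $a$ is the lattice spacing. The colors form a pseudo-spin
$j=(N-1)/2$ with matrices $J_x,J_y,J_z$. For coprime $p$ and $q$, the Bloch Hamiltonian is the
$Nq\times Nq$ matrix
\begin{equation}
\label{eq:H}
H=V-z\,u\,e^{-i\theta J_z}-z^{-1}u^{T}e^{i\theta J_z}-hJ_x .
\end{equation}
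The matrices $V$ and $u$ act on the sites $\ell\in\mathbb Z_q$ of the magnetic cell. The first is
diagonal with entries $V_\ell=-2\cos(\kappa-2\pi\alpha\ell)$, and the second is the cyclic shift
$u_{\ell,\ell+1}=1$. For $N=3$, Eq.~(\ref{eq:H}) is the Hamiltonian of Ref.~\cite{yau20}, with
colors Red, Green and Blue.

Shifting $k$ or $\kappa$ by $2\pi/q$ gives a unitarily equivalent matrix. We call gap $r$ open if
band $r$ lies entirely below band $r+1$, so that filling factor $\nu=r/q$ is insulating. Its Chern
number $C$ obeys~\cite{dana}
\begin{equation}
\label{eq:dio}
r=qS+pC,\qquad S\in\mathbb Z,
\end{equation}
which also sets our sign convention. The Chern number of the lowest $r$ bands stays defined when
bands $r$ and $r+1$ overlap in energy, and it can change only when they touch at the same momentum.
We therefore begin with the touchings.

\section{Eigenspectrum and Band Touchings}
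\label{sec:spectrum}

In this section $N=3$, $\alpha=1/3$, $h>0$ and $0<\theta<\pi$. Negative $\theta$ is obtained by
exchanging Red and Blue. We use the abbreviations
\[
x=\cos3k,\quad y=\cos3\kappa,\quad g=h^2,\quad c=\cos\theta,\quad s=\sin\theta,\quad
c_i=\cos i\theta,\quad s_i=\sin i\theta\quad(i=2,3),
\]
\[
P=6E-E^3-2y,\qquad L=P-2xc_3,\qquad L'=-2s_3\sin3k,\qquad \Pi=L^2-L'^2 .
\]
When $y=\pm1$, the three numbers $V_\ell-E$ are $X,Y,Y$, with
\[
X=-2y-E,\qquad Y=y-E,\qquad P=X(Y^2-1)-2Y .
\]
If also $x=\pm1$, we may take $z=x$ and $\kappa\in\{0,\pi\}$. Then $H$ commutes with the inversion
that sends $\ell\to-\ell$ and exchanges Red and Blue. For these momenta we define
$B=X(Y-xc)-2c^2$.

\medskip\noindent{\bf Theorem 1.} {\it Two bands can touch at energy $E$ only in the following
cases.}

{\it (a) $x,y=\pm1$, and two states of opposite inversion parity cross. For $x=1$ this requires}
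\begin{equation}
\label{eq:a}
Q=0,\qquad h^2B=(Y+1)L,
\end{equation}
{\it where $Q$, a quartic in $E$, is}
\begin{align}
Q={}&(1+c)Y(Y-c)X^2
+\left[(1+c)Y^3-c(1-c)Y^2-(1+c+2c^2+4c^3)Y+c(1+c)\right]X\nonumber\\
&-s^2Y^3-(2-2c+4c^3)Y^2-(1-4c-c^2+4c^3+4c^4)Y+2c(1+c).
\label{eq:Q}
\end{align}
{\it Every real solution with $B\ne0$ is a touching. Those with $x=-1$ follow from the
particle-hole symmetry $(E,x,y)\to(-E,-x,-y)$.}

{\it (b) $x=\pm1$ and $|y|<1$. A touching occurs if and only if $-2/3<c<1/3$ and}
\begin{equation}
\label{eq:b}
h^2=\tfrac{14}{3}+4c-4c^2,\qquad E=\tfrac23x,\qquad xy=-\tfrac{13}{27}-\tfrac43c-2c^3 .
\end{equation}

{\it (c) $y=\pm1$, and the following equations hold with $w=1+2c$:}
\begin{align}
&(1+c)gY=w\left[2(1+c)(2c-1)(X+Y)-P-2x\right],\label{eq:c1}\\
&g\left[(w^2-1)Y^2+wXY-w^2(w-1)\right]
=2w(2-w)\left[XY(Y^2-w^2)-(w^2-w+1)Y^2+w^2\right],\label{eq:c2}\\
&\Pi+2cs^2g^2+g\left[(X+Y)(cP-2xc_2)+YL+2s_3(s_2-s)\right]=0.\label{eq:c3}
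\end{align}
{\it In particular, bands never touch at momenta with $|x|<1$ and $|y|<1$.}
\medskip

To prove this, we eliminate the Red and Blue states. Let $X_\ell=V_\ell-E$. The elementary
symmetric functions of these numbers are $e_1=-3E$, $e_2=3E^2-3$ and $e_3=P+e_1$. Put $Z=z^3$ and
$\Omega_\ell=X_{\ell+1}X_{\ell+2}=X_\ell^2-e_1X_\ell+e_2$.

The one-color block $M(k)=V-E-zu-z^{-1}u^T$ has determinant $P-2\cos3k$, so that
$\det M(k\pm\theta)=L\mp L'$. Its adjugate has entries $\Omega_\ell-1$ on the diagonal and
$zX_{\ell+2}+z^{-2}$ at position $(\ell,\ell+1)$. The Schur complement on the Green states,
$K=M(k)-\frac g2[M(k+\theta)^{-1}+M(k-\theta)^{-1}]$, is therefore the Hermitian matrix
\begin{equation}
\label{eq:K3}
K_{\ell\ell}=X_\ell-b_0(\Omega_\ell-1),\qquad
K_{\ell,\ell+1}=-z\,(1+bX_{\ell+2}+\gamma/Z),
\end{equation}
with $\Pi b_0=gL$, $\Pi b=g(cL+isL')$ and $\Pi\gamma=g(c_2L-is_2L')$.

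The Green block of $\adj(H-E)$ equals $\Pi\adj K$, and it vanishes at any touching. Expanding the
$2\times2$ minors of $K$ and using $X_\ell\Omega_\ell=e_3$, we find
\begin{equation}
\label{eq:adj}
z\Pi(\adj K)_{\ell-1,\ell+1}=\Phi_2\Omega_\ell+\Phi_1X_\ell+\Phi_0,\qquad
\Pi(\adj K)_{\ell\ell}=\Psi_2\Omega_\ell+\Psi_1X_\ell+\Psi_0 .
\end{equation}
The coefficients that we need are
\begin{align*}
\Phi_2&=\Pi[Z(b^2-b_0\bar\gamma)+\bar b-b_0]=g^2s^2Z-g[(1-c)L+isL'],\\
\Phi_1&=\Pi[1+\bar b(e_1+b_0)+Z(\bar\gamma-b)-b\gamma]\\
&=\Pi+2cs^2g^2+g\{e_1(cL-isL')+Z[(c_2-c)L+i(s_2-s)L']\},\\
\Phi_0&=\Pi[Z+b_0+2\gamma+\gamma^2/Z+Zb_0\bar\gamma+e_1b(Z+\gamma)-\bar b(e_2+b_0e_3)]\\
&=\Pi Z+g[(1+2c_2)L-2is_2L'-(e_2+\tfrac g2)(cL-isL')+e_1Z(cL+isL')]
+\tfrac{g^2}{2}(c_3e_1-ce_3+\bar Z+c_2Z),\\
\Psi_2&=\Pi[1+b_0e_1+b_0^2-|b|^2]=\Pi+ge_1L+g^2s^2,\\
\Psi_1&=\Pi\{b_0(e_2-1+b_0e_3)-e_1|b|^2-2\,{\rm Re}[b(1+Z\bar\gamma)]\}
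=gL(e_2-1-2c)+g^2[P-(c+c_3)x+s^2e_1].
\end{align*}
The final forms are polynomials, so they remain valid when $\Pi=0$.

Suppose first that $|y|<1$. The $X_\ell$ are distinct, and a touching forces all the coefficients
to vanish. From ${\rm Re}\,\Phi_2=0$ we get $L=(1+c)gx$. If $\sin3k\ne0$, then
${\rm Im}\,\Phi_2=0$ gives $g=2-8c^2$ and $L'=gs\sin3k$. It follows that
${\rm Im}\,\Phi_1=-g^2s^2(e_1+2x)\sin3k$, so $E=2x/3$. In turn,
${\rm Im}\,\Phi_0=g^2s^2[e_2-(1+2c)^2]\sin3k$. This cannot vanish, because $e_2=4x^2/3-3<0$.

Hence $x=\pm1$ and $L'=0$. Now $\Psi_2=g^2(1+c)(2+xe_1)$, which gives $E=2x/3$ and $e_2=-5/3$. The
equation $\Psi_1=0$ gives $g$, and $L=(1+c)gx$ gives $y$, as in Eq.~(\ref{eq:b}). The expression for
$xy$ decreases with $c$ and equals $1$ and $-1$ at $c=-2/3$ and $c=1/3$. Conversely, substitution
of Eq.~(\ref{eq:b}) gives $\Phi_1=\Phi_0=0$, so $\adj K$ is a multiple of the identity. If it were
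non-zero, $K$ would be such a multiple too. That is impossible, since $K_{\ell\ell}$ is a quadratic
in $X_\ell$ with leading coefficient $-b_0\ne0$, evaluated at three distinct points. Thus $K$ has
rank at most one, which proves (b).

Suppose next that $y=\pm1$. By Eq.~(\ref{eq:adj}), both $N_1=\Phi_1-Y\Phi_2$ and
$N_0=\Phi_0+Y(X+Y)\Phi_2$ vanish at a touching. Write ${\rm Im}\,N_i=I_i\sin3k$. For $|x|<1$ we
conclude that $I_0=I_1=0$. The same is true at $x=\pm1$ if the degenerate states have equal parity.
Indeed, $\partial_kH$ is odd under inversion and has no matrix elements between them, so
$\partial_k\adj(H-E)$ vanishes as well. Now $I_1=0$ is Eq.~(\ref{eq:c1}), and
${\rm Re}\,N_1-xI_1=0$ is Eq.~(\ref{eq:c3}). Subtracting the latter from $I_0=0$ and dividing by
$g(1-c)$ leaves
\[
2(1+c)(4c^2-1)(w-XY)-Y[P+2x(4c^2+2c-1)]+g(1+c)[Y(X+Y)-2cw]=0 .
\]
Eliminating $x$ with Eq.~(\ref{eq:c1}) gives Eq.~(\ref{eq:c2}). This is case (c).

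There remain crossings of opposite parity at $x,y=\pm1$. There $K$ splits into an odd and an even
block. The determinant of $H-E$ in the four-dimensional odd sector is
\begin{equation}
\label{eq:Po}
P_{\rm o}(E;x,y)=L(K_{11}-K_{12})=(Y+x)L-h^2B .
\end{equation}
In the five-dimensional even sector, for $x=1$, it is
\[
P_{\rm e}=L[K_{00}(K_{11}+K_{12})-2K_{01}^2]=[X(Y-1)-2]L-gR+g^2(Y+c),
\]
where $R=X^2(Y+c)-2s^2X+(Y-1)^2(Y+1)+4(cY+c_2)$. Comparing powers of $X$ verifies the identity
\begin{equation}
\label{eq:res}
(Y+c)(Y+1)^2L-(Y+1)BR+[X(Y-1)-2]B^2=2(Y-X)Q .
\end{equation}
Since $Y-X=3y$, the equation $P_{\rm o}=0$ implies $B^2P_{\rm e}=6yLQ$. If $B\ne0$, then $L\ne0$,
and $P_{\rm e}=0$ is equivalent to $Q=0$. If $B=0$, then $(Y+1)L=0$, and Eq.~(\ref{eq:res}) again
gives $Q=0$. This proves (a) and the theorem.

The calculation above relies on the small size of the magnetic cell. To reach arbitrary $N$ and
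$q$, we turn to strong color-flip fields.

\section{Color Chern Numbers at Strong Field}
\label{sec:chern}

Let $N\ge2$, and let $q\ge3$ be odd. Since $H$ depends only on $\alpha$ modulo 1, we may take $p$
odd. A rotation of the color basis brings Eq.~(\ref{eq:H}) to the form
\[
H=V-T-hJ_z,\qquad T=UD+U^{-1}D^T,\qquad U=zu,
\]
where $D=e^{-i\theta J_y}$ is the real Wigner matrix. For $h>8$ the spectrum consists of $N$
separated multiplets of $q$ bands, located near $-hm$ with $m=j,\dots,-j$. Multiplet $m$ is
governed by the two functions
\begin{equation}
\label{eq:eps}
\epsilon_m(\theta)=D_{mm}=\cos^{2|m|}(\theta/2)\,P^{(0,2|m|)}_{j-|m|}(\cos\theta),\qquad
\beta_m(\theta)=\sum_{m'\ne m}\frac{D_{mm'}D_{m'm}}{m'-m},
\end{equation}
where $P^{(0,2|m|)}_{j-|m|}$ is a Jacobi polynomial. Physically, $\epsilon_m$ is the amplitude to
hop by one site, and $\beta_m/h$ is the amplitude to hop by two sites through another multiplet. We
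call a zero $\theta_0$ of $\epsilon_m$ a {\it node}, and we call it {\it regular} if
$\beta_m(\theta_0)\ne0$. Nodes are simple zeros, except for the one at $\theta_0=\pi$, which has
order $2|m|$.

Consider the gap $r=q(j-m)+\rho$, with $1\le\rho\le q-1$. Equation~(\ref{eq:dio}) has exactly two
solutions with $|C|<q$. One is the TKNN value $\sigma$, and the other is its partner $\sigma'$:
\[
p\sigma\equiv\rho\pmod q,\qquad n=|\sigma|<q/2,\qquad
\sigma'=\sigma-q\sgn\sigma,\qquad n'=|\sigma'|=q-n .
\]
For each $C\in\{\sigma,\sigma'\}$ and $1\le\ell<|C|$, we define
\begin{equation}
\label{eq:Delta}
\Delta_\ell=-4(-1)^{(\rho-pC)/q}\sin(\pi\alpha\ell)\sin[\pi\alpha(|C|-\ell)] .
\end{equation}
These non-zero numbers determine a polynomial $A_C$ through
\begin{equation}
\label{eq:A}
F_0=1,\qquad F_1=\xi,\qquad F_{\ell+1}=\xi F_\ell-\beta_m\Delta_\ell F_{\ell-1},\qquad
A_C(\xi)=\frac{F_{|C|}(\xi)}{\Delta_1\cdots\Delta_{|C|-1}} .
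\end{equation}
Up to scaling, $F_{|C|}$ is the characteristic polynomial of the sum of the raising and lowering
generators of quantum $sl_2$ in dimension $|C|$. Wiegmann and Zabrodin encountered this operator in
dimension $q$~\cite{wiegmann}.

\medskip\noindent{\bf Theorem 2.} {\it There are constants $\Lambda$ and $h_0$, depending on $N$
and $\alpha$, such that the following holds for $h>h_0$.}

{\it (i) The gaps between multiplets have $C=0$. Gap $r$ is open with $C=\sigma$ whenever
$|\epsilon_m(\theta)|\ge\Lambda h^{-1/2}$.}

{\it (ii) The remaining values of $\theta$ form a small window around each node. In the window of a
regular node $\theta_0$, gap $r$ is open with $C=\sigma$ except on finitely many disjoint
intervals, which we call needles. Inside a needle the gap is open with $C=\sigma'$. At its two ends,
bands $r$ and $r+1$ touch.}

{\it (iii) Evaluate Eq.~(\ref{eq:A}) with $\beta_m(\theta_0)$. There is exactly one needle for each
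$\theta$ in the window at which $h^{1/2}\epsilon_m(\theta)$ equals a real zero $\xi_0$ of
$A_\sigma$. As $h\to\infty$, its ends satisfy}
\begin{equation}
\label{eq:width}
|\epsilon_m(\theta)-\epsilon_c|=[1+o(1)]
\left|\frac{A_{\sigma'}(\xi_0)}{\dot A_\sigma(\xi_0)}\right|h^{-(q+1-2n)/2},
\qquad h^{1/2}\epsilon_c\to\xi_0,
\end{equation}
{\it where the dot denotes $d/d\xi$. The prefactor is finite and non-zero. If $\theta_0=\pi$ and
$\xi_0=0$, then $\epsilon_c=0$.}
\medskip

The proof occupies the next four subsections. We drop the index $m$ from $\epsilon_m$ and
$\beta_m$.

\subsection{Reduction to two levels}

The gaps between multiplets stay open when $V$ and $T$ are scaled to zero, so they have $C=0$.
Within multiplet $m$, we write $E=-hm+\omega$ and eliminate the other multiplets, denoted by
$\perp$. This leaves the $q\times q$ matrix
\begin{equation}
\label{eq:K}
{\cal K}=V-\omega-\epsilon(U+U^{-1})
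-T_{m\perp}\left[h(m-J_z)+V-\omega-T_{\perp\perp}\right]^{-1}T_{\perp m}.
\end{equation}
The bracket has $q(j-m)$ negative eigenvalues, and the last term is $O(1/h)$.

The other terms form a Harper matrix with hopping ratio $\epsilon$. For odd $q$ and $\epsilon\ne0$
all its $q-1$ gaps are open~\cite{vanmouche,choi}, and gap $\rho$ has Chern number
$\sigma$~\cite{tknn}. If $|\epsilon|$ exceeds a fixed positive number and $h$ is large, the
coupling $T_{m\perp}$ can thus be switched off without closing gap $r$, and $C=\sigma$. It remains
to treat the case
\[
\max(|\epsilon|,h^{-1/2})\le\lambda\ll1 .
\]

At $\kappa_0=\pi\rho/q$, the levels $V_0$ and $V_\sigma$ cross at $\omega_0=-2\cos\kappa_0$ with
slopes $\pm v$, where $v=2\sin\kappa_0>0$. Exactly $\rho-1$ levels lie below them. On the way from
site $0$ to site $C$, the detunings $V_{\ell\sgn C}-\omega_0$ are the numbers in
Eq.~(\ref{eq:Delta}). A level passes through $\omega_0$ only at the $q$ equivalent crossings
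$\kappa\in\kappa_0+2\pi\mathbb Z/q$. Away from them, ${\cal K}$ is invertible for $\omega$ near
$\omega_0$. In a small fixed neighborhood of $(\omega_0,\kappa_0)$, we eliminate the other $q-2$
sites and obtain
\[
{\cal F}=\begin{pmatrix}a_1&f\\ \bar f&a_2\end{pmatrix}.
\]
Exactly $r$ eigenvalues of $H$ lie below $E$, and none equals $E$, when $\det{\cal F}<0$.

To estimate ${\cal F}$, we continue $z$ to the annulus $\lambda/\varrho\le|z|\le\varrho/\lambda$,
with $\varrho$ small and fixed. There $\|T\|/h=O(\lambda)$ and $\|T\|^2/h=O(\varrho^2)$, so that
${\cal K}=V-\omega+O(\varrho)$. Both eliminations are given by convergent Neumann series, and the
entries of ${\cal F}$ are bounded and analytic. This remains true for complex $\omega$, $\kappa$
and $\theta$ near the real axis, as long as $|\epsilon|\le\lambda$. By Cauchy's inequality, the
coefficient of $z^l$ is $O(\lambda^{|l|})$, and so are its derivatives in $\omega$ and $\kappa$.

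The power of $z$ counts the net displacement. Thus $a_1$ and $a_2$ contain only powers
$l\equiv0$, and $f$ only powers $l\equiv\sigma$, modulo $q$. With $\varphi=qk$, we have
\begin{equation}
\label{eq:G}
a_1=V_0-\omega+O(\lambda),\qquad a_2=V_\sigma-\omega+O(\lambda),\qquad
G\equiv z^{-\sigma}f=f_\sigma+f_{\sigma'}e^{\mp i\varphi}+O(\lambda^{q+n}).
\end{equation}
The $\varphi$ derivative of $a_{1,2}$ is $O(\lambda^q)$, and that of the remainder in $G$ is
$O(\lambda^{q+n})$. All Laurent coefficients are real for real parameters, because $u$, $D$ and $V$
are real.

On the outer circle of the annulus, Eq.~(\ref{eq:K}) reads
${\cal K}=V-\omega-\epsilon U+(\beta/h)U^2+O(\lambda)$. On the inner circle the same holds with
$U^{-1}$ in place of $U$. For $(\omega,\kappa)$ within $O(\lambda)$ of $(\omega_0,\kappa_0)$, the
leading part of $f_C$ is therefore a sum over monotone paths from $0$ to $C$. A single step
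contributes $-\epsilon$, a double step contributes $\beta/h$, and each intermediate site visited
contributes $-1/\Delta_\ell$. Sorting the paths by their last step gives the recursion
(\ref{eq:A}). Hence
\begin{equation}
\label{eq:fC}
f_C=-h^{-|C|/2}A_C(h^{1/2}\epsilon)+O(\lambda^{|C|+1}),\qquad C\in\{\sigma,\sigma'\},
\end{equation}
with $\beta$ evaluated at $\theta$.

\subsection{Criterion for an insulating gap}

For $\varphi=0$ and for $\varphi=\pi$, the implicit function theorem gives a unique solution
$(\omega_*,\kappa_*)=(\omega_0,\kappa_0)+O(\lambda)$ of $a_1=a_2=0$. The two solutions differ by
$O(\lambda^q)$. The values of $G$ at these points are real, and equal to
\begin{equation}
\label{eq:G0}
G_0=f_\sigma+f_{\sigma'}+O(\lambda^{q+n}),\qquad
G_\pi=f_\sigma-f_{\sigma'}+O(\lambda^{q+n}),
\end{equation}
where the coefficients may be taken at either solution.

\medskip\noindent{\bf Lemma 1.} {\it Suppose that $|f_\sigma|+|f_{\sigma'}|\ge c_0\lambda^{n'}$ for
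a fixed $c_0>0$, and that $\lambda$ is small enough. If $G_0G_\pi>0$, gap $r$ is open with
$C=\sigma$. If $G_0G_\pi<0$, it is open with $C=\sigma'$. If $G_0G_\pi=0$, bands $r$ and $r+1$
touch.}
\medskip

In the last case ${\cal F}$ vanishes at one of the two points, which proves the claim. Otherwise,
choose $\varphi_0\in\{0,\pi\}$ so that $f_\sigma$ and $f_{\sigma'}e^{i\varphi_0}$ do not have the
same sign. Take the corresponding $(\omega_*,\kappa_*)$, and set the chemical potential to
$\mu=-hm+\omega_*$. At $\kappa=\kappa_*$ and for $|\varphi-\varphi_0|\le\pi$, we claim that
\begin{equation}
\label{eq:lower}
|G(\varphi)|\gtrsim|G_{\varphi_0}|+\lambda^{n'}|\varphi-\varphi_0|,
\end{equation}
where $\gtrsim$ hides a positive constant independent of $\lambda$. This is immediate if one of
$|f_\sigma|$ and $|f_{\sigma'}|$ exceeds twice the other. If not, both are at least
$c_0\lambda^{n'}/3$. We then put $\tilde f=G_{\varphi_0}-f_{\sigma'}e^{i\varphi_0}$, which equals
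$f_\sigma+O(\lambda^{q+n})$, and use
\[
G(\varphi)=\tilde f+f_{\sigma'}e^{\mp i\varphi}+O(\lambda^{q+n}|\varphi-\varphi_0|),\qquad
|\tilde f+f_{\sigma'}e^{\mp i\varphi}|^2
=G_{\varphi_0}^2+4|\tilde ff_{\sigma'}|\sin^2\frac{\varphi-\varphi_0}{2}.
\]
This proves Eq.~(\ref{eq:lower}). It also shows that the remainder can be removed without making
$G$ vanish. As $k$ runs from $0$ to $2\pi$, the winding number of $f$ is therefore $\sigma$ if
$G_0G_\pi>0$, and $\sigma'$ if $G_0G_\pi<0$.

Now let $\delta=\kappa-\kappa_*$. We have
$a_{1,2}=\pm v_{1,2}\delta+O(\lambda^q|\varphi-\varphi_0|)$, with $v_{1,2}$ close to $v$, while $G$
differs from its value at $\kappa_*$ by $O(\lambda|\delta|)$. Since $q>n'$, Eq.~(\ref{eq:lower})
gives
\begin{equation}
\label{eq:det}
-\det{\cal F}=|G|^2-a_1a_2\gtrsim\delta^2+G_{\varphi_0}^2+\lambda^{2n'}(\varphi-\varphi_0)^2>0 .
\end{equation}
Thus the single energy $\mu$ separates bands $r$ and $r+1$ at all momenta.

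The Chern number now follows as in Ref.~\cite{tknn}. Between crossings, $H-\mu$ can be deformed to
its diagonal part through invertible matrices, so basis states trivialize the occupied bundle. Near
a crossing, the bundle is the sum of a trivial part and the negative eigenline of ${\cal F}$. The
bound (\ref{eq:det}) persists along the linear deformation of ${\cal F}$ to the matrix with
$a_{1,2}=\pm v\delta$ and $f=f|_{\kappa_*}$. The negative eigenvector of that matrix has a non-zero
first component for $\delta\le0$ and a non-zero second component for $\delta\ge0$. At $\delta=0$
the two resulting trivializations differ by the phase of $f$.

Each of the $q$ crossings therefore contributes the winding number of $f$, up to a common sign. The
torus $0\le k,\kappa<2\pi$ covers the magnetic Brillouin zone $q$ times, so $C$ equals this winding
number up to that sign. Equation~(\ref{eq:dio}) fixes the sign, because $\sigma\not\equiv-\sigma$
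modulo $q$. This proves the lemma.

\subsection{The two amplitudes never vanish together}

The hypothesis of Lemma 1 is supplied by an arithmetic fact.

\medskip\noindent{\bf Lemma 2.} {\it If $\beta\ne0$, the polynomials $A_\sigma$ and $A_{\sigma'}$
have simple zeros and no common zero.}
\medskip

Since $p$ is odd, the sign $(-1)^{(\rho-pC)/q}$ is opposite for $C=\sigma$ and $C=\sigma'$. After a
common complex rescaling of $\xi$, the weights $\beta\Delta_\ell$ in Eq.~(\ref{eq:A}) become
\[
4\sin(\pi\alpha\ell)\sin[\pi\alpha(n-\ell)]\quad\text{for }\sigma,\qquad
-4\sin(\pi\alpha\ell)\sin[\pi\alpha(n'-\ell)]\quad\text{for }\sigma' .
\]
Keep $n$ and $n'$ fixed, and first set $\alpha=1/q$. All the sines are positive. Then $F_n$ is the
characteristic polynomial of a real symmetric tridiagonal matrix with non-zero off-diagonal
entries, so its zeros are real and simple. In the same way, the zeros of $F_{n'}$ are imaginary and
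simple. A common zero could only be the origin. But $F_l(0)=0$ only for odd $l$, and $n+n'=q$ is
odd. Hence the two discriminants and the resultant are non-zero.

These three numbers are Laurent polynomials in $\zeta=e^{i\pi/q}$ with integer coefficients.
Changing the flux to $p/q$ replaces $\zeta$ by $\zeta^p$. Because $p$ is coprime to $2q$, this
replacement is an automorphism of the field $\mathbb Q(\zeta)$, and it maps non-zero numbers to
non-zero numbers. This proves the lemma.

\subsection{Location of the needles}

If $|\epsilon|\ge\Lambda h^{-1/2}$ and $\epsilon$ is small, we take $\lambda=|\epsilon|$. For large
$\Lambda$ the top-degree term dominates Eq.~(\ref{eq:fC}), and
$|f_\sigma|\gtrsim\lambda^n\gg|f_{\sigma'}|$. Lemma 1 gives $C=\sigma$, which completes (i).

In the window of a regular node of order $d$, we take $\lambda=2\Lambda h^{-1/2}$ and put
$\tau=h^{1/2d}(\theta-\theta_0)$. Then $\xi=h^{1/2}\epsilon$ tends to a non-zero constant times
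$\tau^d$. By Lemma 2 and Eq.~(\ref{eq:fC}), Lemma 1 applies throughout the window. Moreover,
\[
h^{n/2}G_{0,\pi}\to-A_\sigma(\xi),\qquad h^{n'/2}(G_0-G_\pi)\to-2A_{\sigma'}(\xi),
\]
uniformly on a complex disc in $\tau$. Thus $G_0G_\pi>0$, except near the real zeros $\xi_0$ of
$A_\sigma$.

If $d=1$ or $\xi_0\ne0$, the zero is simple in $\tau$. By Hurwitz's theorem, $G_0$ and $G_\pi$ each
have one simple zero nearby, which is real because both functions are real on the real axis. The
distance between the two zeros in $\xi$ is
$2h^{-(n'-n)/2}|A_{\sigma'}(\xi_0)/\dot A_\sigma(\xi_0)|[1+o(1)]$. The product $G_0G_\pi$ is
negative precisely between them, which gives Eq.~(\ref{eq:width}).

Finally, let $\theta_0=\pi$ and $\xi_0=0$, so that $n$ is odd and $d=2|m|$. Every term in the
Neumann series for $f_\sigma$ has an odd number of hops, separated by factors that are diagonal in
color. Write $D=D(\pi)e^{-i(\theta-\pi)J_y}$. Each $D(\pi)$ reverses the sign of the color index,
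and each $J_y$ changes the index by one. Returning to $m$ therefore takes at least $2|m|$ factors
of $(\theta-\pi)J_y$. It follows that $f_\sigma/\xi$ is analytic, and that
$h^{n/2}f_\sigma/\xi\to-A_\sigma(\xi)/\xi$.

The equations $G_{0,\pi}=0$ now read
$\xi=\mp h^{-(n'-n)/2}[A_{\sigma'}(0)/\dot A_\sigma(0)+o(1)]$. After rescaling $\tau$ by
$h^{-(n'-n)/2d}$, Hurwitz's theorem gives two real solutions in total, one on each side of
$\theta=\pi$. They bound a single needle with $\epsilon_c=0$. This completes the proof of
Theorem 2, and we can now assemble the phase diagrams.

\section{Phase Diagrams of Color Fermions}
\label{sec:diagrams}

\subsection{Transitions driven by the color-flip field}

For $N=3$ and $\alpha=1/3$, every Chern number is constant on each region of the $(\theta,h)$ plane
that avoids the three families of Theorem 1. The equations are simplest at $\theta=\pi/2$, where
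$Q=Y(XY-Y-1)(X+Y+1)$. The root $Y=0$ does not satisfy the second equation in (\ref{eq:a}). The
other roots give the positive values
\[
h^2=2,\qquad \tfrac72,\qquad 8-2\sqrt5,\qquad 2+4\sqrt2,\qquad 8+2\sqrt5 .
\]
Family (b) adds $h^2=14/3$. Family (c) reduces to $Y^4+2XY=1$ with $h^2=2(1+Y^4)/(1+Y^2)$, subject
to $|x|\le1$ in Eq.~(\ref{eq:c1}).

The direct transitions found numerically in Ref.~\cite{yau20} at $h=2.75$ and $3.55$ correspond to
$(2+4\sqrt2)^{1/2}\approx2.77$ and $(8+2\sqrt5)^{1/2}\approx3.53$. At $\theta=\pi/8$, the solutions
of Eq.~(\ref{eq:a}) include $h\approx0.86$, $1.38$, $3.36$ and $3.47$. The values reported there
are $0.85$, $1.35$, $3.35$ and $3.45$.

\subsection{Sharpened gap labelling}

In an insulator with inversion symmetry, $(-1)^C$ is the product of the parities of the occupied
states at the four invariant momenta~\cite{hughes,turner}. For $N=3$ and $\alpha=1/3$, these
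momenta have $x,y=\pm1$. The determinant (\ref{eq:Po}) at $E=\mu$ is negative exactly when the
number of occupied odd states is odd. Hence, for every $h$ and $\theta$, and for $\mu$ in gap $r$,
\begin{equation}
\label{eq:mod6}
C\equiv r\pmod 3,\qquad (-1)^C=\prod_{x,y=\pm1}\sgn P_{\rm o}(\mu;x,y).
\end{equation}
This determines $C$ modulo 6 from four explicit signs. The parity rule also shows that an odd jump
of $C$ can occur only on family (a). Every direct transition reported in Ref.~\cite{yau20} has a
jump of $\pm3$, so all of them obey Eq.~(\ref{eq:a}).

At strong field, Theorem 2 removes the ambiguity altogether, provided the nodes are regular. Note
that $\beta_{-m}=-\beta_m$. At $\theta_0=\pi$ only $m'=-m$ contributes to Eq.~(\ref{eq:eps}), and
\[
\beta_m(\pi)=\frac{(-1)^{2j+1}}{2m}\qquad(m\ne0).
\]
This node is regular for every $N$. For $N\le6$, the other nodes with $m>0$ are of two kinds.
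Inserting the Wigner functions in Eq.~(\ref{eq:eps}), with $c=\cos\theta_0$, gives
\begin{align*}
m=j-1:&\qquad c=1-1/j, &\beta_m&=-2c^{\,2j-1},\\
j=\tfrac52,\ m=\tfrac12:&\qquad c=(1\pm\sqrt6)/5, &\beta_m&=(1-c)(1-8c)/25 .
\end{align*}
None of these vanishes.

For $N=2,4,6$ and any odd $q\ge3$, Theorem 2 therefore covers every gap and every color-orbit
coupling. The window that replaces the TKNN one is
\begin{equation}
\label{eq:window}
|C|\le q-1 .
\end{equation}
It cannot be narrowed, since for $\sigma=\pm1$ the needle at $\theta=\pi$ has $|C|=q-1$.

At $\alpha=1/q$, every integer in this window occurs, for every $N\ge2$. Indeed, $\beta_m(\pi)$ has
opposite signs for $m=\pm j$. In one of these two multiplets all the weights $\beta\Delta_\ell$ of
$A_\sigma$ are positive, so $A_\sigma$ has $n$ real zeros, placed symmetrically about the origin.
Each non-negative zero produces a needle with $C=\sigma'$.

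\subsection{Phases as a function of the color-orbit coupling}

Consider first $N=3$ and $\alpha=1/3$ at strong field. The outer multiplets have
$\epsilon=\cos^2(\theta/2)$, $A_\sigma=\xi$ and $|A_{\sigma'}(0)|=1/2$. In each of them, the Chern
numbers of the two internal gaps change from $(+1,-1)$ to $(-2,+2)$ inside the needle
\begin{equation}
\label{eq:outer}
\cos^2(\theta/2)<\frac{1+o(1)}{2h}.
\end{equation}

The middle multiplet has $\epsilon=\cos\theta$. Its nodes are not regular, but for $q=3$ they can
be handled directly. The $1/h$ terms from $m'=\pm1$ cancel in Eq.~(\ref{eq:K}). Using
$D_{\pm1,0}=\mp\sin\theta/\sqrt2$ and $D_{11}+D_{1,-1}=1$, we obtain
\[
{\cal K}=V-\omega-\epsilon(U+U^{-1})
-\frac{\sin^2\theta}{h^2}(U-U^{-1})(V-\omega-U-U^{-1})(U-U^{-1})+O(h^{-3}).
\]
Put $\chi=1+h^2\cos\theta$. At the crossing, up to errors that are small compared with
$|\epsilon|+h^{-2}$, we have $|f|=h^{-2}|\chi\pm3e^{i\varphi}|$ and
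$a_1=a_2=h^{-2}(2\cos\varphi-\tilde\mu)$, where $\tilde\mu$ is the shifted and rescaled chemical
potential. Detuning $\kappa$ by $\delta$ adds $-v^2\delta^2$ to $\det{\cal F}$ at leading order.
The gap is thus open if
\[
|2\cos\varphi-\tilde\mu|<|\chi\pm3e^{i\varphi}|\qquad\text{for all }\varphi .
\]
The left side is convex in $\cos\varphi$ and the right side is concave, so it suffices to check
$\cos\varphi=\pm1$. Since $|\chi+3|+|\chi-3|\ge6>4$, a suitable $\tilde\mu$ exists whenever
$|\chi|\ne3$. The margin is of order $1+|\chi|$ if $|\chi|$ stays away from 3. The winding number
of $f$ then gives $(-2,+2)$ for $|\chi|<3$, that is, for
\begin{equation}
\label{eq:middle}
-4+o(1)<h^2\cos\theta<2+o(1),
\end{equation}
and $(+1,-1)$ outside.

Equations~(\ref{eq:outer}) and (\ref{eq:middle}) can be checked against Theorem 1. As $c\to-1$, the
quartic has a root $Y\simeq-1/(1+c)$, for which $h(1+c)\to1$. As $c\to0$, it has a root
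$Y\simeq c(3y-2)/(3y-1)$, for which $h^2c\to3y-1$, equal to $2$ or $-4$. The two derivations agree.
They show that the strong-field phases with $C=\pm2$, seen in Ref.~\cite{yau20} on the cuts
$\theta=\pi$ and $\theta=\pi/2$, occupy ranges of $\theta$ that shrink as $h^{-1/2}$ and $h^{-2}$.

Larger denominators give phases with no counterpart at $\alpha=1/3$. For example, take $N=3$,
$\alpha=1/5$ and $\nu=2/5$. Here $\beta=-1/2$, $\sigma=2$, $\sigma'=-3$, and
\[
A_2=-\frac{\xi^2-2\sin^2(\pi/5)}{4\sin^2(\pi/5)},\qquad A_{-3}=\frac{\xi(\xi^2+\sqrt5)}{5}.
\]
There are two needles, one on each side of $\theta=\pi$. In the variable $\cos^2(\theta/2)$, they
lie near $(2/h)^{1/2}\sin(\pi/5)$ and have half-width $(1+\sqrt5)/(8h)$ to leading order. Sweeping
the color-orbit coupling gives the sequence $C=2,-3,2,-3,2$, through four direct transitions. The
phase with $C=-3$ is absent at both $\theta=0$ and $\theta=\pi$.

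\section{Summary and Conclusions}
\label{sec:summary}

For three colors at flux $1/3$, we reduced all band touchings to three algebraic families, valid at
any color-flip field. We also obtained the Chern number modulo 6 in closed form. For $N$ colors at
any flux with odd denominator, we showed that a strong color-flip field restores the TKNN values
away from the zeros of the diagonal Wigner functions. Near each regular zero, we found needles in
which the Chern number is shifted by $q$, and we derived their number, positions and widths. The
strong-field description covers all color-orbit couplings for $N=2,4,6$, and for $N=3$ at
$\alpha=1/3$.

These results have the following limits. Theorem 1 locates band touchings, but not the onset of
band overlap, and in case (c) we showed only that the equations are necessary. The threshold $h_0$
of Theorem 2 was not estimated. For $N>6$, the regularity of nodes away from $\theta=\pi$ has to be
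checked from Eq.~(\ref{eq:eps}). The nodes of the $m=0$ multiplet were resolved only for $N=3$ at
$\alpha=1/3$. We did not consider even $q$ or the color-resolved invariants of Ref.~\cite{yau21}.

The widest needles occur in the gaps with $|\sigma|=(q-1)/2$, where the width in
Eq.~(\ref{eq:width}) decreases only as $t/h_x$. These gaps are the natural place to look for the
new phases in $^{173}$Yb or $^{87}$Sr.

\end{document}
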